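\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\N{{\rm N}}
\def\rk{{\rm rk}\,}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fp{{\mathfrak p}}
\def\fs{{\mathfrak s}}
\def\ft{{\mathfrak t}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{Squarefree values of decomposable forms\\ in $n$ variables and of degree at most $3n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
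\maketitle

\begin{abstract}
We prove that an irreducible decomposable form that depends essentially on $n$ variables takes squarefree values with the conjectured density whenever its degree is at most $3n$; the previously known range was $2n+2$. The proof combines a count of lattice points with the large sieve and with a bound for the mean value of Hooley's $\Delta$-function on a norm form.
\end{abstract}

\section{Introduction}

Let $k\geq2$, and let $F\in\Z[x_1,\ldots,x_n]$ be a form of positive degree with no repeated factor over $\C$. Let $N_{F,k}(X)$ denote the number of $x\in\Z^n$ with $|x|:=\max|x_j|\leq X$ for which $F(x)$ is $k$-free. It is conjectured that
\begin{equation}\label{eqconj}
N_{F,k}(X)=(2X)^n\prod_p\bigl(1-\nu(p)\bigr)+o(X^n),
\end{equation}
where $\nu(m)$ is the proportion of $x\in(\Z/m^k\Z)^n$ with $F(x)=0$. The product is positive unless the $k$-th power of some prime divides every value of $F$.

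The form $F$ is {\it decomposable} if it is a product of linear forms over $\C$. Its {\it rank} $\rk F$ is the dimension of the span of these linear forms, which is the number of variables on which $F$ really depends. In 2018, Xiao \cite{Xiao} proved the following extension of a theorem of Greaves \cite{Gr} on binary forms:

\begin{theorem}[Xiao]\label{thXiao}
Let $F$ be an irreducible decomposable form of rank $n\geq2$ and degree at most $2n+2$. Then \eqref{eqconj} holds for $k=2$.
\end{theorem}

Versions of \eqref{eqconj} were deduced from the $abc$ conjecture by Granville \cite{Gra} and Poonen \cite{Po}. The analogue for a polynomial in one variable is known in degree $k+1$ by work of Erd\H os \cite{Er53} and Hooley \cite{Ho67}, and in degree $k+2$ by a recent preprint \cite{OAI} together with work of Browning \cite{Br}. For binary forms, Greaves \cite{Gr} and Hooley \cite{Ho09} reached degree $2k+2$. Thus the classical arguments for squarefree values allow three degrees for each variable when there are one or two variables, whereas Theorem \ref{thXiao} allows only two degrees for each further variable.

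We show here that three degrees for each variable are always permissible.

\begin{theorem}\label{thmain}
Let $F$ be a decomposable form with no repeated factor, and suppose that every irreducible factor $G$ of $F$ over $\Q$ satisfies
\begin{equation}\label{eqhyp}
\deg G\leq(k+1)\,\rk G.
\end{equation}
Then \eqref{eqconj} holds. If the inequality \eqref{eqhyp} is strict for every $G$, then the error term in \eqref{eqconj} is $O(X^{n-1/(8n(k+1))})$.
\end{theorem}

For instance, if $\theta$ is an algebraic integer of degree $d$, then the incomplete norm form $\N_{\Q(\theta)/\Q}(x_1+x_2\theta+\cdots+x_n\theta^{n-1})$ is squarefree for a positive proportion of $x\in\Z^n$ as soon as $n\geq\max(2,d/3)$. Theorem \ref{thXiao} requires $n\geq d/2-1$.

\begin{remark}{\em
{\bf (a)} The new cases of Theorem \ref{thmain} are those involving a factor of rank at least $3$. For binary forms and large $k$, wider ranges have been obtained by the determinant method \cite{Br,Xiao17}.

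{\bf (b)} We do not prove \eqref{eqconj} for all decomposable forms. Condition \eqref{eqhyp} is the exact limit of our argument: beyond it, both the large prime and its cofactor in $G(x)$ can take more values than there are points $x$.
}\end{remark}

\paragraph*{Methods.}
As usual, the difficulty lies in showing that few values of $F$ are divisible by the $k$-th power of a large prime. We prove the following tail estimate.

\begin{theorem}\label{thtail}
Let $F$ be as in Theorem \ref{thmain}. For $X\geq3$ and $M\geq1$, we have
\begin{equation*}
\#\bigcup_{p>M}\bigl\{x\in\Z^n:|x|\leq X,\ p^k\mid F(x)\bigr\}
=O\Bigl(\frac{X^n}{M}\Bigr)+O\Bigl(\frac{X^n}{(\log X)^{1/(7n)}}\Bigr).
\end{equation*}
If \eqref{eqhyp} is strict for every $G$, the last term may be replaced by $O(X^{n-1/(7n(k+1))})$.
\end{theorem}

An irreducible decomposable form of rank $r$ is a constant multiple of the norm of a linear form $\ell$ in $r$ variables over a number field. The geometric sieve of Ekedahl \cite{Ek} and Bhargava \cite{geosieve} reduces us to counting those $x$ for which $(\ell(x))=\fp^k\fb$ with $\fp$ a prime ideal of degree one. Following Erd\H os and Hooley, we sum over $\fp$ when $\fp$ is small and over $\fb$ when $\fp$ is large. The sum over $\fp$ is manageable up to norm slightly beyond $X^r$, by the argument of Greaves and Xiao. Our task is to treat all $\fb$ of norm up to slightly below $X^r$.

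The points with $\ell(x)\in\fb$ form a lattice. If this lattice has a basis of vectors much shorter than $X$, then the large sieve shows that $(\ell(x))\fb^{-1}$ is rarely a $k$-th power. The remaining lattices are grouped according to their shortest vector $y$, as in the work of Daniel \cite{Da} and Maynard \cite{May} on levels of distribution. One must then bound the number of $\fb$ that divide $\ell(y)$. The divisor function is adequate for this when \eqref{eqhyp} is strict, but in the case of equality we can afford to lose only a small power of $\log X$. We therefore take into account the size of $\fb$. For a nonzero ideal $\fa$, put
\begin{equation*}
\Delta(\fa,u):=\#\{\fd\mid\fa:e^u<\N\fd\leq e^{u+1}\},\qquad \Delta(\fa):=\max_{u\in\R}\Delta(\fa,u).
\end{equation*}
This is the analogue for ideals of Hooley's function \cite{Ho79}. We show that $\Delta(\ell(y))$ has mean value $O_\epsilon((\log Y)^\epsilon)$ over $0<|y|\leq Y$. For polynomials in one variable, such a bound is due to Tenenbaum \cite{Te90}.

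We give two applications. The first concerns the indices of monogenic orders in a number field. For $k=2$ it covers all sextic fields, whose index forms have degree $15$ in $5$ variables.

\begin{corollary}\label{corindex}
Let $E$ be a number field of degree $m$, where $2\leq m\leq2k+2$, and identify $\cO_E/\Z$ with $\Z^{m-1}$ by choosing a basis. Then the set of $\alpha\in\cO_E/\Z$ for which $[\cO_E:\Z[\alpha]]$ is finite and $k$-free has a density. This density is positive if and only if the greatest common divisor of all the finite indices $[\cO_E:\Z[\alpha]]$ is $k$-free.
\end{corollary}

The second application is to values at prime arguments.

\begin{corollary}\label{corprime}
Let $F$ be as in Theorem \ref{thmain}, with \eqref{eqhyp} strict for every $G$. As $X\to\infty$, the proportion of $n$-tuples $x$ of primes up to $X$ for which $F(x)$ is $k$-free tends to $\prod_p(1-\nu^*(p))$, where $\nu^*(p)$ is the proportion of $x\in((\Z/p^k\Z)^\times)^n$ with $F(x)=0$.
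\end{corollary}

\paragraph*{Organization.}
In \S2, we attach a lattice to each ideal and estimate its index. In \S3, we treat the prime ideals $\fp$ of moderate size. The mean value of $\Delta$ is bounded in \S4, and is used in \S5 to treat the small cofactors $\fb$. In \S6, we deduce Theorems \ref{thtail} and \ref{thmain} and the two corollaries. Implied constants may always depend on $F$ and $k$.

\section{The lattices attached to ideals}

In \S\S2--5, we fix an irreducible decomposable form $G$ of degree $d$ and rank $r\geq2$ in exactly $r$ variables. Scale a linear factor of $G$ so that one of its coefficients is $1$, and let $K$ be the field generated by its coefficients. Clearing denominators, we obtain
\begin{equation*}
G(x)=c\,\N_{K/\Q}(\ell(x)),\qquad \ell(x)=\omega_1x_1+\cdots+\omega_rx_r,
\end{equation*}
where $[K:\Q]=d$, $c\in\Q^\times$, $\omega_j\in\cO_K$, and the $d$ conjugates of $\ell$ are pairwise non-proportional. Since these conjugates span all linear forms, $\ell(x)\neq0$ for every nonzero $x\in\Z^r$.

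Let $\widetilde K$ be the Galois closure of $K$. We call a prime $p>2d$ {\it good} if it is unramified in $\widetilde K$, if $c$ is a $p$-adic unit, and if the conjugates of $\ell$ remain nonzero and pairwise non-proportional modulo each prime of $\widetilde K$ above $p$. All but finitely many primes are good. We call a prime ideal of $\cO_K$ {\it simple} if its norm is a good prime.

By an ideal we mean a nonzero ideal $\fa$ of $\cO_K$. We write $\tau(\fa)$ for its number of divisors, and set
\begin{equation*}
\Lambda_\fa:=\{x\in\Z^r:\ell(x)\in\fa\},\qquad i(\fa):=[\Z^r:\Lambda_\fa].
\end{equation*}
Since $\Z^r/\Lambda_\fa$ embeds in $\cO_K/\fa$, we have $i(\fa)\mid\N\fa$. Moreover, $i(\fa\fb)=i(\fa)i(\fb)$ when $\N\fa$ and $\N\fb$ are coprime.

\begin{lemma}\label{lemlocal}
If $\fp$ is simple, then $i(\fp^a)=\N\fp^a$ for all $a\geq1$. For every prime $p$, every $A\geq0$, and every $0\leq\theta\leq1/(2d^2)$, we have
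\begin{equation*}
\sum_\fa\frac{\tau(\fa)^A\,\N\fa^\theta}{i(\fa)}\ll_A p^{-2+2d\theta},
\end{equation*}
where the sum is over the ideals $\fa\neq(1)$ of $p$-power norm that are not simple primes.
\end{lemma}

\begin{proof}
Let $\fp$ lie above $p$. If $p$ is good, then some $\omega_j$ is a unit at $\fp$, and so has additive order $p^a$ modulo $\fp^a$. Hence $i(\fp^a)\geq p^a$, which gives the first assertion. For each of the finitely many other $p$, the order of $\omega_1$ modulo $\fp^a$ is $\gg p^{a/d}$, so that $i(\fp^a)\gg p^{a/d}$.

There are at most $(a+1)^d$ ideals $\fa$ of $p$-power norm in whose factorization the largest exponent is $a$, and each satisfies $\tau(\fa)\leq(a+1)^d$ and $\N\fa\leq p^{da}$. The bounds just obtained therefore dispose of the primes that are not good, and of the terms with $a\geq2$ when $p$ is good.

Finally, let $p$ be good, and let $\fa$ be squarefree with $\N\fa\geq p^2$. There are then two distinct ring homomorphisms $\cO_K/\fa\to\overline\F_p$. They are the reductions of two distinct embeddings $K\to\widetilde K$ modulo a fixed prime above $p$. So the image of $\Lambda_\fa$ in $\F_p^r$ is annihilated by two independent linear forms over $\overline\F_p$, and $i(\fa)\geq p^2$.
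\end{proof}

We record three consequences. Write each ideal as $\fa=\fa'\fa''$, where $\fa'$ is the product of those $p$-parts of $\fa$ that are simple primes. Then $\fa'$ is squarefree and $i(\fa)=\N\fa'\cdot i(\fa'')$. Summing over all the ideals that can occur as $\fa''$, we first obtain
\begin{equation}\label{eqconv}
\sum_{\fa''}\frac{\tau(\fa'')}{i(\fa'')}=\prod_p\bigl(1+O(p^{-2})\bigr)<\infty.
\end{equation}
Second, for all $U>0$ and all primes $q$, we have
\begin{equation}\label{eqwindow}
\sum_{U/e<\N\fa\leq U}\frac1{i(\fa)}\ll1,\qquad
\sum_{\substack{U/e<\N\fa\leq U\\ q\mid\N\fa}}\frac1{i(\fa)}\ll\frac1q.
\end{equation}
Indeed, there are $O(V)$ ideals of norm at most $V$, so for each $\fa''$ the sum of $1/\N\fa'$ is $O(1)$. The first bound now follows from \eqref{eqconv}, and the second follows from the first on factoring out the $q$-part of $\fa$.

Third, for good $p$, let $g(p)$ be the proportion of $x\in\F_p^r$ with $G(x)=0$, and let $\rho(p)$ be the number of simple primes above $p$. Then $g(p)\leq d/p<1/2$, and inclusion-exclusion gives $g(p)=\rho(p)/p+O(p^{-2})$. By the prime ideal theorem, for $z\geq 2$,
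\begin{equation}\label{eqmertens}
\prod_{\substack{p\leq z\\ p\ {\rm good}}}\bigl(1-g(p)\bigr)\ll\frac1{\log z}.
\end{equation}

We also need two standard tools. A lattice $\Lambda\subset\Z^r$ of finite index with successive minima $\lambda_1\leq\cdots\leq\lambda_r$ satisfies $\lambda_1\cdots\lambda_r\asymp[\Z^r:\Lambda]$, and has a basis $b_1,\ldots,b_r$ such that
\begin{equation}\label{eqbasis}
|t_1b_1+\cdots+t_rb_r|\asymp\max_j|t_j|\lambda_j\qquad(t\in\Z^r);
\end{equation}
see \cite[Lemma 5]{Dav}. Thus $\Lambda$ has $O(\prod_j(1+X/\lambda_j))$ nonzero points with $|x|\leq X$, and it has none if $\lambda_1>X$. The number of these points is therefore bounded by a constant multiple of each of
\begin{equation}\label{eqcount}
\frac{X^r}{[\Z^r:\Lambda]}+\Bigl(\frac X{\lambda_1}\Bigr)^{r-1}
\qquad\mbox{and}\qquad
\Bigl(\frac X{\lambda_1}\Bigr)^{r-1}\Bigl(1+\frac X{\lambda_r}\Bigr).
\end{equation}
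The second tool is the large sieve \cite[\S12.1]{Se}. If a subset of $\Z^r$ lies in a cube of side $T\geq1$, and omits at least $w_qq^r$ classes modulo each prime $q$, where $0\leq w_q<1$, then its cardinality is
\begin{equation}\label{eqLS}
\ll T^r\Big/\sum_{m\leq\sqrt T}\mu(m)^2\prod_{q\mid m}\frac{w_q}{1-w_q}.
\end{equation}

\section{The divisibility of norm forms by squares of primes of moderate size}

The next proposition is useful as long as there are $o(X^r)$ primes up to $P$. The argument is that of Greaves \cite{Gr}; compare also \cite{Xiao}.

\begin{proposition}\label{propprime}
Let $M\geq1$ and $P\geq2$. The number of $x\in\Z^r$ with $0<|x|\leq X$ such that $\ell(x)\in\fp^2$ for some simple prime $\fp$ with $M<\N\fp\leq P$ is
\begin{equation*}
O\Bigl(\frac{X^r}{M}\Bigr)+O\Bigl(X^{r-1}\Bigl(\frac P{\log P}\Bigr)^{1/r}\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
For each such $\fp$, let $y_\fp$ be a shortest nonzero vector of $\Lambda_{\fp^2}$. By Lemma \ref{lemlocal} and \eqref{eqcount}, the number in question is
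\begin{equation*}
\ll\frac{X^r}M+X^{r-1}\sum_\fp|y_\fp|^{1-r}.
\end{equation*}
A given vector $y$ equals $y_\fp$ for only $O(1)$ primes $\fp$. Indeed, each such prime has norm $\gg|y|^{r/2}$ by Minkowski's theorem, while the product of their norms divides the nonzero integer $\N_{K/\Q}(\ell(y))\ll|y|^d$. Let $J\ll P/\log P$ be the number of primes in the sum. Separating the vectors of length at most $J^{1/r}$ from the others, we find that
\begin{equation*}
\sum_\fp|y_\fp|^{1-r}\ll\sum_{0<|y|\leq J^{1/r}}|y|^{1-r}+J\cdot J^{(1-r)/r}\ll J^{1/r},
\end{equation*}
as required.
\end{proof}

\section{The mean value of Hooley's function on a norm form}

The goal of this section is the following estimate.

\begin{theorem}\label{thDelta}
For $Y\geq3$ and $\epsilon>0$, we have
\begin{equation*}
\sum_{\substack{y\in\Z^r\\ 0<|y|\leq Y}}\Delta(\ell(y))\ll_\epsilon Y^r(\log Y)^\epsilon.
\end{equation*}
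\end{theorem}

We first bound $\Delta$ on average over ideals. The proof is the method of differential inequalities of Hall and Tenenbaum \cite{HT,Te85}, carried out in $K$.

\begin{lemma}\label{lemDelta}
For $Y\geq3$ and $\epsilon>0$, we have
\begin{equation*}
\sum_{\substack{\N\fa\leq Y\\ \fa\ {\rm squarefree}}}\frac{\Delta(\fa)}{\N\fa}\ll_\epsilon(\log Y)^{1+\epsilon}.
\end{equation*}
\end{lemma}

\begin{proof}
In this proof, $\fa$ runs over squarefree ideals and $\fp$ over all prime ideals. Fix an integer $s\geq3$ with $1/s<\epsilon$, on which implied constants may depend. Put
\begin{equation*}
M_j(\fa):=\int_\R\Delta(\fa,u)^j\,du,\qquad L(\fa):=M_s(\fa)^{1/s}.
\end{equation*}
Then $M_1(\fa)=\tau(\fa)$ and $L(\fa)\leq\tau(\fa)$. If $u-1<v<u$, then $\Delta(\fa,u)\leq\Delta(\fa,v)+\Delta(\fa,v+1)$. Hence, for $j\geq1$,
\begin{equation}\label{eqsup}
\Delta(\fa,u)^j\leq2^j\int_{u-1}^{u+1}\Delta(\fa,v)^j\,dv,
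\end{equation}
and in particular $\Delta(\fa)\leq2L(\fa)$. Taking $\sigma=1/\log Y$, we see that it suffices to prove
\begin{equation}\label{eqgoal}
\cL(\sigma):=\sum_\fa\frac{L(\fa)}{\N\fa^{1+\sigma}}\ll\sigma^{-1-1/s}\qquad(0<\sigma\leq1).
\end{equation}

For $\fp\nmid\fa$, we have $\Delta(\fa\fp,u)=\Delta(\fa,u)+\Delta(\fa,u-\log\N\fp)$. Thus $M_s(\fa\fp)=2M_s(\fa)+R(\fa,\fp)$, where
\begin{equation*}
R(\fa,\fp):=\sum_{j=1}^{s-1}\binom sj\int_\R\Delta(\fa,u)^{s-j}\Delta(\fa,u-\log\N\fp)^j\,du.
\end{equation*}
The sum of $(\log\N\fp)/\N\fp$ over the primes with $\log\N\fp$ in any interval of length $2$ is $O(1)$. So \eqref{eqsup} gives
\begin{equation*}
\sum_\fp\frac{\log\N\fp}{\N\fp}\,\Delta(\fa,u-\log\N\fp)^j\ll M_j(\fa),
\end{equation*}
uniformly in $u$. H\"older's inequality gives $M_j\leq M_1^{(s-j)/(s-1)}M_s^{(j-1)/(s-1)}$ for $1\leq j\leq s$, and therefore
\begin{equation}\label{eqR}
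\sum_\fp\frac{\log\N\fp}{\N\fp}R(\fa,\fp)\ll\sum_{j=1}^{s-1}M_{s-j}(\fa)M_j(\fa)\ll\tau(\fa)^{\frac s{s-1}}M_s(\fa)^{\frac{s-2}{s-1}}.
\end{equation}
Now $L(\fa\fp)\leq2^{1/s}L(\fa)+R(\fa,\fp)^{1/s}$, and $\sum_\fp(\log\N\fp)\N\fp^{-1-\sigma}\leq1/\sigma+O(1)$. By \eqref{eqR} and another application of H\"older's inequality,
\begin{equation*}
\sigma\sum_{\fp\nmid\fa}\frac{\log\N\fp}{\N\fp^{1+\sigma}}L(\fa\fp)
\leq\bigl(2^{1/s}+O(\sigma)\bigr)L(\fa)+O\Bigl(\bigl(\sigma^{1-1/s}\tau(\fa)\bigr)^{\frac1{s-1}}L(\fa)^{\frac{s-2}{s-1}}\Bigr).
\end{equation*}
Fix $\kappa$ with $2^{1/s}<\kappa<1+1/s$. By Young's inequality, there is a $\sigma_0>0$ such that the right hand side is at most $\kappa L(\fa)+O(\sigma^{1-1/s}\tau(\fa))$ for all $\sigma\leq\sigma_0$. We multiply by $\N\fa^{-1-\sigma}$ and sum over $\fa$. The left hand side becomes $-\sigma\cL'(\sigma)$, while $\sum_\fa\tau(\fa)\N\fa^{-1-\sigma}\leq\zeta_K(1+\sigma)^2\ll\sigma^{-2}$. We obtain
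\begin{equation*}
-\sigma\cL'(\sigma)\leq\kappa\cL(\sigma)+O(\sigma^{-1-1/s}),
\end{equation*}
that is, $-(\sigma^\kappa\cL(\sigma))'\leq O(\sigma^{\kappa-2-1/s})$. Integration from $\sigma$ to $\sigma_0$ yields \eqref{eqgoal}.
\end{proof}

To pass from ideals to values of $\ell$, we separate the small and the large prime factors, in the manner of Erd\H os \cite{Er52}.

\medskip
\noindent{\bf Proof of Theorem \ref{thDelta}:}
We may assume that $Y$ is large. Put $z:=Y^{1/(\log\log Y)^2}$, and write $(\ell(y))=\fs(y)\ft(y)$, where $\fs(y)$ is composed of primes above the rational primes $p\leq z$, and $\ft(y)$ of primes above the rational primes $p>z$. We will use the inequality $\Delta(\fa\fb)\leq\Delta(\fa)\tau(\fb)$, and the bound
\begin{equation}\label{eqsmallmod}
\#\{y\in\Lambda_\fd:|y|\leq Y\}\ll Y^r/i(\fd)\qquad(\N\fd\leq Y),
\end{equation}
which holds because $\Lambda_\fd$ is a union of residue classes modulo $\N\fd$.

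We begin with moments of $\tau$, following Landreau \cite{La}. Write an ideal $\fa$ of norm $O(Y^d)$ as a product of as few factors as possible, each of which is prime or has norm at most $Y$. At most one factor has norm at most $Y^{1/2}$, so there are at most $2d+1$ factors. Hence $\tau(\fa)\ll\tau(\fd)^{2d+1}$ for some $\fd\mid\fa$ with $\N\fd\leq Y$. If $\cP$ is a set of rational primes, and $(\ell(y))_\cP$ is the part of $(\ell(y))$ above $\cP$, then \eqref{eqsmallmod} and Lemma \ref{lemlocal} now give, for every $A\geq1$,
\begin{equation}\label{eqmoments}
\sum_{0<|y|\leq Y}\tau\bigl((\ell(y))_\cP\bigr)^A\ll_AY^r\prod_{\substack{p\in\cP\\ p\leq Y}}\bigl(1+O_A(1/p)\bigr).
\end{equation}
In particular, $\sum_y\tau(\ell(y))^2\ll Y^r(\log Y)^{O(1)}$. Call a set of vectors $y$ {\it negligible} if its size is $O_{A,\epsilon}(Y^r(\log Y)^{-A})$ for every $A$. By the Cauchy--Schwarz inequality, a negligible set contributes $O_\epsilon(Y^r)$ to the sum in the theorem.

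Taking $\cP=\{p>z\}$ in \eqref{eqmoments}, we get $\sum_y\tau(\ft(y))^A\ll_AY^r(\log\log Y)^{O_A(1)}$. So the set of $y$ with $\tau(\ft(y))>(\log Y)^\epsilon$ is negligible. Next, if $\N\fs(y)>Y^{1/2}$, then $\fs(y)$ has a divisor $\fd$ with $Y^{1/2}<\N\fd\leq Y^{1/2}z^d\leq Y$. Put $\theta:=1/\log z$, so that $p^\theta\leq e$ for $p\leq z$. By \eqref{eqsmallmod} and Lemma \ref{lemlocal}, the number of such $y$ is
\begin{equation*}
\ll Y^{r-\theta/2}\sum_\fd\frac{\N\fd^\theta}{i(\fd)}\ll Y^re^{-(\log\log Y)^2/2}\prod_{p\leq z}\bigl(1+O(1/p)\bigr),
\end{equation*}
where $\fd$ runs over the ideals supported above the primes $p\leq z$. These $y$ also form a negligible set. The remaining vectors contribute at most
\begin{equation}\label{eqrest}
(\log Y)^\epsilon\sum_{\N\fs\leq Y^{1/2}}\Delta(\fs)\,\#\{y:0<|y|\leq Y,\ \fs(y)=\fs\}.
\end{equation}

Fix $\fs$, and put $m:=\N\fs$. The vectors with $\fs(y)=\fs$ lie in $m^r/i(\fs)$ classes modulo $m$. In each class we write $y=y_0+mt$, where $t$ lies in a cube of side $2Y/m\geq Y^{1/2}$. For every good prime $p\leq z$ not dividing $m$, we have $p\nmid G(y)$, so $t$ omits $g(p)p^r$ classes modulo $p$. We apply \eqref{eqLS} with $w_p=g(p)$ for these primes and $w_p=0$ for the others. Give each squarefree product $m_1$ of these primes the weight $\prod_{p\mid m_1}w_p/(1-w_p)$. The weighted mean of $\log m_1$ is $\sum w_p\log p\ll\log z=o(\log Y)$, so the $m_1\leq Y^{1/4}$ carry at least half of the total weight $\prod(1-w_p)^{-1}$. Using \eqref{eqmertens}, we conclude that
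\begin{equation*}
\#\{y:0<|y|\leq Y,\ \fs(y)=\fs\}\ll\frac{Y^r}{i(\fs)\log z}\prod_{p\mid m}\Bigl(1+\frac{2d}p\Bigr)\ll\frac{Y^r(\log\log Y)^{2d+2}}{i(\fs)\log Y}.
\end{equation*}
Finally, with $\fs=\fs'\fs''$ as in \S2, we have
\begin{equation*}
\frac{\Delta(\fs)}{i(\fs)}\leq\frac{\Delta(\fs')}{\N\fs'}\cdot\frac{\tau(\fs'')}{i(\fs'')}.
\end{equation*}
Lemma \ref{lemDelta} and \eqref{eqconv} thus show that \eqref{eqrest} is $O_\epsilon(Y^r(\log Y)^{3\epsilon})$. Since $\epsilon$ is arbitrary, the theorem follows. $\Box$

\section{The number of values having a small cofactor}

We now count the values of $\ell$ that are $k$-th powers up to an ideal of small norm.

\begin{proposition}\label{propcofactor}
Let $X\geq3$ and $1\leq B\leq X^r$. The number of $x\in\Z^r$ with $0<|x|\leq X$ such that $(\ell(x))=\fb\fc^k$ for some ideals $\fb$ and $\fc$ with $\N\fb\leq B$ is
\begin{equation*}
O_\epsilon\Bigl(X^r\Bigl(\frac B{X^r}\Bigr)^{1/(6r)}(\log X)^\epsilon\Bigr).
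\end{equation*}
\end{proposition}

\begin{proof}
Let $1\leq U\leq B$, and define $T\geq1$ by $U^{1/r}=X/T^2$. We will show that the ideals $\fb$ with $U/e<\N\fb\leq U$ account for $O_\epsilon(X^rT^{-1/3}(\log X)^\epsilon)$ points $x$. As $T^{-1/3}=(U/X^r)^{1/(6r)}$, the proposition then follows by summing over $U=B,B/e,B/e^2,\ldots$. We divide these ideals into two classes, according to the last successive minimum $\lambda_r$ of $\Lambda_\fb$.

Suppose first that $\lambda_r>X/T$, and let $y_\fb$ be a shortest nonzero vector of $\Lambda_\fb$. By \eqref{eqcount}, the lattice $\Lambda_\fb$ contains $O(T(X/|y_\fb|)^{r-1})$ points with $0<|x|\leq X$. Minkowski's theorem gives $|y_\fb|\ll i(\fb)^{1/r}\leq X/T^2$. Moreover $\fb\mid\ell(y_\fb)$, so a given vector $y$ equals $y_\fb$ for at most $\Delta(\ell(y))$ of our ideals. By Theorem \ref{thDelta}, applied to dyadic ranges of $|y|$, the ideals of the first class contribute
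\begin{equation*}
\ll TX^{r-1}\sum_{0<|y|\ll X/T^2}\frac{\Delta(\ell(y))}{|y|^{r-1}}\ll_\epsilon\frac{X^r}T(\log X)^\epsilon.
\end{equation*}

Suppose now that $\lambda_r\leq X/T$. Write $x=\sum t_jb_j$ in terms of a basis of $\Lambda_\fb$ satisfying \eqref{eqbasis}. Then $|t_j|\ll X/\lambda_j$, and each $X/\lambda_j$ is at least $T$. So $t$ lies in one of $O(X^r/(i(\fb)T^r))$ cubes of side $T$. In particular, $\fb$ contributes $O(X^r/i(\fb))$ points. By \eqref{eqwindow}, this is sufficient when $T$ is bounded, and we may therefore assume that $T$ is large.

Let $\cQ$ be the set of primes $q\equiv1\pmod{2k}$ with $\frac12\sqrt T<q\leq\sqrt T$. These primes are good, and $\#\cQ\gg T^{1/3}$. By \eqref{eqwindow}, the ideals $\fb$ whose norm is divisible by at least half of the primes in $\cQ$ contribute
\begin{equation*}
\ll\frac{X^r}{\#\cQ}\sum_{q\in\cQ}\ \sum_{\substack{U/e<\N\fb\leq U\\ q\mid\N\fb}}\frac1{i(\fb)}\ll\frac{X^r}{\#\cQ}\sum_{q\in\cQ}\frac1q\ll\frac{X^r}{T^{1/3}}.
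\end{equation*}

Let $\fb$ be any other ideal of the second class, and let $q\in\cQ$ be prime to $\N\fb$. The points that we are counting satisfy $\N_{K/\Q}(\ell(x))=\pm\N\fb\cdot(\N\fc)^k$, and $-1$ is a $k$-th power modulo $q$. So the equation
\begin{equation}\label{eqcover}
\N\fb\cdot v^k=\N_{K/\Q}(\ell(x))
\end{equation}
has a solution $v\in\F_q$. Over $\overline\F_q$, the right hand side is a product of pairwise non-proportional linear forms. By Eisenstein's criterion, \eqref{eqcover} defines an absolutely irreducible hypersurface in $\A^{r+1}$, which has $q^r+O(q^{r-1/2})$ points over $\F_q$ by the Lang--Weil estimate. Apart from the $O(q^{r-1})$ zeros of $G$, each $x\in\F_q^r$ for which \eqref{eqcover} is soluble lies under exactly $k$ of these points. Hence \eqref{eqcover} is soluble for a proportion $1/k+O(q^{-1/2})\leq2/3$ of all $x\in\F_q^r$.

Since $q\nmid i(\fb)$, the map $t\mapsto x$ is a bijection modulo $q$. Thus $t$ omits at least a third of the classes modulo $q$, and this holds for at least half of the primes $q\in\cQ$. By \eqref{eqLS}, each of our cubes contains $O(T^r/\#\cQ)$ admissible points $t$, so $\fb$ contributes $O(X^rT^{-1/3}/i(\fb))$ points. Summing over $\fb$ by means of \eqref{eqwindow} completes the proof.
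\end{proof}

\section{Proof of the main results}

We first combine Propositions \ref{propprime} and \ref{propcofactor} with the geometric sieve to obtain the tail estimate.

\medskip
\noindent{\bf Proof of Theorem \ref{thtail}:}
We may assume that $M$ and $X$ are large, and we discard the $O(X^{n-1})$ zeros of $F$. Let $Z\subset\A^n_\Z$ be the closure of the singular locus of the hypersurface $F=0$ over $\Q$. As $F$ has no repeated factor, $Z$ is empty or has codimension at least $2$. The geometric sieve \cite[Theorem 3.3]{geosieve} states that for such a subscheme, the number of $x\in\Z^n$ with $|x|\leq X$ that reduce into $Z(\F_p)$ for some prime $p>M$ is $O(X^n/(M\log M)+X^{n-1})$. It therefore remains to count those $x$ for which there is a prime $p>M$ such that $p^k\mid F(x)$ and the gradient of $F$ at $x$ is nonzero modulo $p$.

For such $x$ and $p$, exactly one primitive irreducible factor $G$ of $F$ (up to sign) vanishes at $x$ modulo $p$, and so $p^k\mid G(x)$. Fix $G$, and let $d$ and $r$ be its degree and rank. The span of the linear factors of $G$ is defined over $\Q$. After a change of variables in ${\rm GL}_n(\Z)$, which multiplies $X$ by at most a constant, $G$ involves only $x_1,\ldots,x_r$. The other coordinates take $O(X^{n-r})$ values, and we count the possibilities for the first $r$. If $r=1$, then $G=\pm x_1$, and there are $O(X/M)$ of them. So let $r\geq2$, and adopt the notation of \S2.

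The prime $p$ is good. If $\ell(x)$ were divisible by two primes above $p$, or by a prime above $p$ of degree at least $2$, then two conjugates of $\ell$ would vanish at $x$ modulo a prime of $\widetilde K$, as in the proof of Lemma \ref{lemlocal}. The gradient of $F$ would then vanish modulo $p$. Hence $(\ell(x))=\fp^k\fb$, where $\fp$ is a simple prime of norm $p$ and $\N\fb\ll X^d/p^k$.

Put $P:=X^r(\log X)^{1/2}$. By Proposition \ref{propprime}, the number of points for which $p\leq P$ is
\begin{equation*}
O(X^r/M)+O\bigl(X^r(\log X)^{-1/(2r)}\bigr).
\end{equation*}
If $p>P$, then $d\leq(k+1)r$ gives $\N\fb\ll X^r/\log X$. By Proposition \ref{propcofactor}, there are $O_\epsilon(X^r(\log X)^{-1/(6r)+\epsilon})$ such points. This proves the first assertion.

If $d\leq(k+1)r-1$, we take $P:=X^{r-1/(k+1)}$ instead. Then $p>P$ implies $\N\fb\ll X^{r-1/(k+1)}$, and the two propositions together give $O(X^r/M)+O(X^{r-1/(7r(k+1))})$ points. This proves the second assertion. $\Box$

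\medskip
The asymptotic formula is now obtained by a standard sieve.

\medskip
\noindent{\bf Proof of Theorem \ref{thmain}:}
For large $p$, the hypersurface $F=0$ has $O(p^{n-1})$ points over $\F_p$, of which $O(p^{n-2})$ are singular. By Hensel's lemma, $F$ has $O(p^{2n-2})$ zeros modulo $p^2$, and so $\nu(p)\ll p^{-2}$. For fixed $M$, the set of $x$ such that $p^k\nmid F(x)$ for all $p\leq M$ has density $\prod_{p\leq M}(1-\nu(p))$. Letting $X$ and then $M$ tend to infinity, we deduce \eqref{eqconj} from Theorem \ref{thtail}.

Now suppose that \eqref{eqhyp} is always strict, and put $M:=X^{1/(4k)}$. We have
\begin{equation}\label{eqincl}
N_{F,k}(X)=\sum_{m\geq1}\mu(m)\,\#\{x\in\Z^n:|x|\leq X,\ F(x)\neq0,\ m^k\mid F(x)\}.
\end{equation}
For squarefree $m\leq M^2$, we have $m^k\leq X^{1/2}$ and $\nu(m)\ll_\epsilon m^{-2+\epsilon}$, and the cardinality in \eqref{eqincl} is
\begin{equation}\label{eqsmallm}
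\nu(m)(2X)^n\bigl(1+O(X^{-1/2})\bigr)+O(X^{n-1}).
\end{equation}
So the terms with $m\leq M$ sum to $(2X)^n\prod_p(1-\nu(p))+O_\epsilon(X^{n+\epsilon}/M)$. A squarefree number $m>M$ has either a prime factor greater than $M$ or a divisor in $(M,M^2]$. By Theorem \ref{thtail} and \eqref{eqsmallm}, the number of $x$ that occur in some term with $m>M$ is thus $O_\epsilon(X^{n+\epsilon}/M)+O(X^{n-1/(7n(k+1))})$. Each such $x$ occurs in $O_\epsilon(X^\epsilon)$ terms, and the stated error term follows. $\Box$

\medskip
Finally, we prove the two corollaries.

\medskip
\noindent{\bf Proof of Corollary \ref{corindex}:}
Let $\alpha_1,\ldots,\alpha_m$ denote the conjugates of $\alpha\in\cO_E$. The index form
\begin{equation*}
I(\alpha):={\rm Disc}(E)^{-1/2}\prod_{i<j}(\alpha_i-\alpha_j)
\end{equation*}
is a decomposable form with integer coefficients on $\cO_E/\Z$. Its absolute value is $[\cO_E:\Z[\alpha]]$ when this index is finite, and is zero otherwise. The map $\alpha\mapsto(\alpha_1,\ldots,\alpha_m)$ identifies $(\cO_E/\Z)\otimes\C$ with $\C^m/\C(1,\ldots,1)$, so $I$ has no repeated factor.

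An irreducible factor $G$ of $I$ corresponds to a Galois orbit of pairs $\{i,j\}$, which we regard as the set of edges of a graph on $m$ vertices. If the components of this graph have $s_1,s_2,\ldots$ vertices, then
\begin{equation*}
\rk G=\sum_j(s_j-1),\qquad \deg G\leq\sum_j\frac{s_j(s_j-1)}2\leq\frac m2\,\rk G\leq(k+1)\,\rk G.
\end{equation*}
Theorem \ref{thmain} therefore applies to $I$. The resulting product is positive exactly when $\nu(p)<1$ for every $p$, which is the condition stated. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{corprime}:}
Fix $M$, and put $M_1:=(\log X)^{n+1}$. We discard the $O(M_1X^{n-1})$ tuples having a coordinate at most $M_1$. By the prime number theorem for arithmetic progressions, the proportion of tuples with $p^k\nmid F(x)$ for all $p\leq M$ tends to $\prod_{p\leq M}(1-\nu^*(p))$. For $M<p\leq M_1$, the tuples with $p^k\mid F(x)$ lie in $O(p^{2n-2})$ classes modulo $p^2$, and so make up a proportion $O(p^{-2})$ by the Brun--Titchmarsh inequality. By Theorem \ref{thtail}, the primes $p>M_1$ account for $O(X^n/(\log X)^{n+1})$ tuples, which is a proportion $o(1)$. The corollary follows on letting $M$ tend to infinity. $\Box$

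\end{document}
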